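\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}^+\!(2,\mathbb{R})}
\newcommand{\whPhi}{\widehat{\Phi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
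\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Stability conditions under relative Fourier-Mukai transforms]{Geometric stability conditions under relative Fourier-Mukai transforms: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic surfaces, Fourier-Mukai transforms, stability conditions}
\subjclass[2020]{Primary 14J27, 14F08; Secondary 14J60}

\begin{abstract}
For a relative Fourier-Mukai transform on an elliptic surface, we determine which geometric stability conditions have geometric image, and we compute that image. The $B$-field and the polarization are arbitrary, and the answer is a threshold expressed through slope stability of sheaves. On a Weierstra\ss\ surface we give a formula for the largest open set of stability conditions that stay geometric under all relative transforms. This replaces the positive constant in a theorem of Lo and Martinez by a sharp nonpositive one. Over $\PP^1$ we show that the geometric chamber is never preserved, and for Weierstra\ss\ K3 surfaces we express the threshold through $(-2)$-classes.
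\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fourier-Mukai transform need not take a stable sheaf to a sheaf. The classical results on preservation of stability, from Mukai's work on abelian varieties \cite{Mu} to Bridgeland's on elliptic surfaces \cite{Br98}, deal with this by restricting the sheaves under consideration. Stability conditions on triangulated categories \cite{Br07} allow one to transform the notion of stability itself. The question is then whether the transformed notion can be recognized. On a surface, the best understood stability conditions are the \emph{geometric} ones, for which all skyscraper sheaves are stable of the same phase.

\subsection{The range of an equation of stability}
Let $X$ be a smooth complex projective surface. Up to the action of $\GLt$, a geometric stability condition on $X$ is of the form $\sigma_{a,B,\omega}$, with central charge
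\[
Z_{a,B,\omega}=-\ch_2^B+a\,\ch_0+i\,\omega\ch_1^B .
\]
Here $B,\omega$ are $\RR$-divisors, $\omega$ is ample, and $a$ exceeds a value $\alpha_\infty(B,\omega)\le 0$ of the Le Potier function \cite{FLZ,De}. The standard construction \cite{AB} gives only the part $a>0$ of this geometric chamber.

Suppose that $\pi\colon X\to Y$ is an elliptic surface with fiber class $f$, and that $\Psi\colon D^b(X)\to D^b(X')$ is a relative Fourier-Mukai transform.

\begin{prob}\label{prob}
For which triples $(a,B,\omega)$ are there $a',B',\omega'$ and $g\in\GLt$ with
\begin{equation}\label{eq:main}
\Psi\cdot\sigma_{a,B,\omega}=\sigma_{a',B',\omega'}\cdot g\ ?
\end{equation}
\end{prob}

The main theorem of Lo and Martinez \cite{LM} concerns a Weierstra\ss\ surface with section $\Theta$, and the transform $\Phi$ given by the Poincar\'e sheaf. It states that for each $B$ in the span of $\Theta$ and $f$ there is $a_0>0$ such that \eqref{eq:main} is solvable whenever $\omega=\Theta+bf$ is ample and $a>a_0$.

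\subsection{Relations to earlier work}
Problem \ref{prob} has been studied in three regimes.

\textbf{Large volume.} Lo \cite{Lo} solved \eqref{eq:main} for $\Phi$ under integrality assumptions, which were removed in \cite{LM}. Yoshioka \cite{Yo} treated general elliptic surfaces and kernels of higher rank, for $B$-fields adapted to the kernel and under lower bounds on the volume. We use his Mukai vector.

\textbf{Positive $a$.} Collins, Lo, Shi and Yau \cite[Sections 4 and 5]{CLSY} treated $\Phi$ in the range $a>0$, with $B$ and $\omega$ in the span of $\Theta$ and $f$. A related stability statement for rank one sheaves on integral curves, also for $a>0$, is due to Mizuno and Yoshida \cite{MY}. We regard the case $\Psi=\Phi$, $a>0$ as essentially known.

\textbf{Bases of positive genus.} Dutta and Vilches \cite[Theorem C]{DV} proved that if $Y$ has positive genus and the fibers are integral, then every stability condition on $X$ is geometric. On such a surface, \eqref{eq:main} is thus solvable for autoequivalences as soon as $\sigma_{a,B,\omega}$ exists.

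Over $\PP^1$, or in the presence of reducible or multiple fibers, these results leave open the region $a\le0$. This region cannot be avoided, since \eqref{eq:main} can have $a>0$ and $a'<0$.

\subsection{Main results and applications}
We scale $\omega$ so that $\omega f=1$, and write
\[
e=\chi(\OO_X),\qquad p=Bf,\qquad U=2a+e,\qquad V=\omega^2 .
\]
A torsion-free sheaf has two Harder-Narasimhan (HN) filtrations, one for $\mu_{B,\omega}=\omega\ch_1^B/\rk$ and one for $\mu_f=f\ch_1/\rk$. For $x\in\QQ$, let $\Sc_x$ be the class of nonzero torsion-free sheaves such that either
\begin{itemize}
\item all HN slopes for $\mu_{B,\omega}$ are $>0$ and all HN slopes for $\mu_f$ are $\le x$, or
\item all HN slopes for $\mu_{B,\omega}$ are $\le0$ and all HN slopes for $\mu_f$ are $>x$.
\end{itemize}
Put
\begin{equation}\label{eq:alphax}
\nu_x(A)=\frac{\ch_2^B(A)-(x-p)\,\omega\ch_1^B(A)}{\rk A},\qquad
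\alpha_x(B,\omega)=\max\Big\{\alpha_\infty(B,\omega),\ \sup_{A\in\Sc_x}\nu_x(A)\Big\}.
\end{equation}
No Bridgeland stability enters this definition. The \emph{slope} of $\Psi$ is the slope of the fiber sheaves $\Psi^{-1}(\OO_y)$; see Section \ref{sec:prelim}. Our first theorem answers Problem \ref{prob}. It requires no section and allows reducible and multiple fibers.

\begin{thm}\label{thm:A}
Let $\Psi$ be a relative Fourier-Mukai transform of slope $x$ on an elliptic surface $\pi\colon X\to Y$, and let $\sigma_{a,B,\omega}$ be any geometric stability condition.
\begin{enumerate}
\item Equation \eqref{eq:main} has a solution if and only if the sheaves $\Psi^{-1}(\OO_y)$ are $B$-twisted $\omega$-stable and $a>\alpha_x(B,\omega)$. A solution is then given explicitly by \eqref{eq:solution}.
\item The number $\alpha^*(B,\omega)=\max_{q\in\RR}\alpha_\infty(B+qf,\omega)$ exists, and
\[
\alpha_\infty(B,\omega)\le\alpha_x(B,\omega)\le\alpha^*(B,\omega)\le0 .
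\]
If $Y$ has positive genus, the first two inequalities are equalities.
\end{enumerate}
\end{thm}

In particular, $\alpha^*$ is the best bound that does not depend on the $f$-component of $B$. We compute it on Weierstra\ss\ surfaces of any Picard rank. Let $W\subset \mathrm{NS}(X)_\RR$ be the orthogonal complement of $\Theta$ and $f$, let $D_W$ be the projection of a class $D$ to $W$, and describe the nef cone by the function
\[
h(w)=\min\{D^2: D\text{ nef},\ Df=1,\ D_W=w\},\qquad w\in W .
\]
Let $G$ be the group of autoequivalences generated by $\Phi$, the shift, and twists by line bundles. For transforms in $G$, the twisted stability in Theorem \ref{thm:A} is automatic (Lemma \ref{lem:G}).

\begin{thm}\label{thm:B}
Let $X$ be a Weierstra\ss\ elliptic surface over a curve of any genus.
\begin{enumerate}
\item With $(r,d)$ running over the coprime pairs of integers with $r\geq1$,
\[
\alpha^*(B,\omega)=-\frac e2+\sup_{(r,d)}\frac{h\big(rB_W-(rp-d)\omega_W\big)-(rp-d)^2V}{2r^2}.
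\]
If $B$ and $\omega$ lie in the span of $\Theta$ and $f$, the first term of the numerator is $h(0)=e$.
\item The set $\Omega=\{\sigma_{a,B,\omega}\cdot g: a>\alpha^*(B,\omega),\ g\in\GLt\}$ is the largest $G$-invariant open subset of the geometric chamber.
\end{enumerate}
\end{thm}

Write $\|p\|$ for the distance from $p$ to the nearest integer. In the setting of \cite{LM} we obtain the following.

\begin{cor}\label{cor:LM}
For $B=p\Theta+qf$, the main theorem of \cite{LM} holds with $a_0=-\frac e2\|p\|^2$. No smaller constant works for all $q$. If $|p|\le\frac12$, or if $Y$ has positive genus, no smaller constant works for any $q$.
\end{cor}

One might hope that \eqref{eq:main} is solvable on the whole geometric chamber. This is false for every Weierstra\ss\ surface over $\PP^1$.

\begin{thm}\label{thm:C}
Let $X$ be a Weierstra\ss\ elliptic surface over $\PP^1$.
\begin{enumerate}
\item For $q\notin\ZZ$ and any ample $\omega$ we have $\alpha_\infty(qf,\omega)<\alpha_0(qf,\omega)=0$. Hence $\Phi$ does not preserve the geometric chamber.
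\item If $X$ is a K3 surface, then $\alpha_x(B,\omega)=\max\{-1,\ \sup_\delta\nu_x(\delta)\}$, where $\delta$ runs over the Mukai vectors with
\[
\delta^2=-2,\qquad \rk\delta>0,\qquad (\mu_f(\delta)-x)\,\mu_{B,\omega}(\delta)\le0 .
\]
\end{enumerate}
\end{thm}

For K3 surfaces, the failure of invariance can already be seen in \cite[Section 7]{LM}. We do not obtain a closed formula for $\alpha_x$ on the other Weierstra\ss\ surfaces over $\PP^1$. By Proposition \ref{prop:limit}, such a formula would also determine their Le Potier functions.

The proofs proceed as follows.
\begin{itemize}
\item[\textbf{Step 1}.] We show that one quadratic inequality holds for all $\mu_\omega$-semistable sheaves exactly when it holds for all $\mu_f$-semistable sheaves. Its best constant is $\alpha^*$.
\item[\textbf{Step 2}.] We cut a subobject of a fiber sheaf at the slope $x$ along the generic fiber. The pieces of positive rank lie in $\Sc_x$. Conversely, a sheaf in $\Sc_x$ with $\nu_x\geq a$ prevents some fiber sheaf from being stable.
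\item[\textbf{Step 3}.] On a Weierstra\ss\ surface, spectral curves turn the inequality of Step 1 into the nefness of one divisor for each rational slope.
\end{itemize}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:stab} reduces \eqref{eq:main} to the stability of fiber sheaves. Theorem \ref{thm:A} is proved in Section \ref{sec:walls}, Theorem \ref{thm:B} and Corollary \ref{cor:LM} in Section \ref{sec:W}, and Theorem \ref{thm:C} in Section \ref{sec:P1}. The appendix gives the solution for $\Phi$ in coordinates.

\section{Preliminaries}\label{sec:prelim}

Surfaces are smooth and projective over $\mathbb{C}$, and divisor classes are real unless stated otherwise. We write $\ch^B=\exp(-B)\ch$.

\subsection{Mukai vectors}
Following \cite{Yo}, put $v(E)=(\ch_0,\ch_1,\ch_2+\frac e2\ch_0)(E)$ and
\[
\langle(n,D,s),(n',D',s')\rangle=DD'-ns'-n's .
\]
By Riemann-Roch, $\langle v(E),v(F)\rangle=-\frac12(\chi(E,F)+\chi(F,E))$. An equivalence between derived categories of surfaces therefore induces an isometry, which we denote by the same letter.

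\subsection{Fibrations and slope stability}
A \emph{fibration} is a surjection $\pi\colon X\to Y$ onto a smooth curve with connected fibers. It is an \emph{elliptic surface} if its general fiber has genus one. Whenever a fibration is fixed, we assume $\omega f=1$.

Slope semistable sheaves are nonzero and torsion-free. Semistability for $\mu_{B,\omega}$ does not depend on $B$ and is called $\mu_\omega$-semistability. A torsion-free sheaf is $\mu_f$-semistable if and only if its restriction to a general fiber is semistable.

We use Bogomolov's theorem in the following form \cite[Theorem 7.3.3]{HL}. If $E$ is torsion-free and $\ch_1(E)^2<2\ch_0(E)\ch_2(E)$, then $E$ has a subsheaf $E'$ such that $\ch_1(E')/\rk E'-\ch_1(E)/\rk E$ lies in the open positive cone. Such a class is positive on both $\omega$ and $f$. Hence
\begin{equation}\label{eq:Bog}
2\,\ch_0(E)\,\ch_2^B(E)\le\ch_1^B(E)^2\qquad\text{if $E$ is $\mu_\omega$-semistable or $\mu_f$-semistable.}
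\end{equation}

A one-dimensional sheaf is \emph{$B$-twisted $\omega$-stable} if it is pure and $\ch_2^B/\omega\ch_1$ takes a strictly smaller value on each nonzero proper subsheaf.

\subsection{Relative Fourier-Mukai transforms}
Let $X$ be an elliptic surface, and write $x\in\QQ$ as $d/r$ in lowest terms with $r\geq1$. A \emph{relative Fourier-Mukai transform of slope $x$} is an equivalence $\Psi\colon D^b(X)\to D^b(X')$, with $X'$ a surface, such that
\begin{itemize}
\item for every closed point $y\in X'$, the object $\Ec_y=\Psi^{-1}(\OO_y)$ is a sheaf with $\ch(\Ec_y)=(0,rf,d)$;
\item every stable bundle of rank $r$ and degree $d$ on a general fiber occurs among the $\Ec_y$.
\end{itemize}
The equivalences between $X$ and its relative moduli spaces constructed in \cite{Br98} are of this kind.

\subsection{Weierstra\ss\ surfaces}
A \emph{Weierstra\ss\ elliptic surface} is an elliptic surface with integral fibers and a section $\Theta$. It has $\Theta^2=-e\le0$. The Poincar\'e sheaf defines autoequivalences $\Phi$ and $\whPhi$ with $\Phi^{-1}\cong\whPhi[1]$; see \cite[6.2.3]{BBH}. They commute with tensoring by objects pulled back from $D^b(Y)$. The sheaves $\Phi(\OO_y)$, and likewise the sheaves $\whPhi(\OO_y)$, run through the torsion-free sheaves of rank one and degree zero on the fibers. Thus $\Phi[1]$ and $\whPhi[1]$ are relative Fourier-Mukai transforms of slope $0$, and their sheaves $\Ec_y$ are twisted stable for all $B,\omega$. A shift of $\Psi$ only changes $g$ in \eqref{eq:main}.

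\section{Stability conditions on surfaces}\label{sec:stab}

Stability conditions are numerical and satisfy the support property on the full numerical Grothendieck group. Our conventions for the group actions are those of \cite[Lemma 8.2]{Br07}. So if $g$ lifts the matrix $T$, then \eqref{eq:main} implies $Z_{a',B',\omega'}\circ\Psi=T\circ Z_{a,B,\omega}$.

Let $\Tc_{B,\omega}$ consist of the sheaves whose torsion-free quotients all have $\mu_{B,\omega}>0$. Let $\Fc_{B,\omega}$ consist of the torsion-free sheaves whose subsheaves all have $\mu_{B,\omega}\le0$. Put
\[
\Coh^{B,\omega}(X)=\langle\Fc_{B,\omega}[1],\Tc_{B,\omega}\rangle,\qquad \sigma_{a,B,\omega}=(Z_{a,B,\omega},\Coh^{B,\omega}(X)),
\]
\[
\alpha_\infty(B,\omega)=\inf_{\epsilon>0}\ \sup\Big\{\frac{\ch_2^B(E)}{\rk E}: E\text{ is $\mu_\omega$-semistable},\ |\mu_{B,\omega}(E)|<\epsilon\Big\}.
\]
Rescaling $\omega$ does not change $\alpha_\infty$, and moves $\sigma_{a,B,\omega}$ within its $\GLt$-orbit.

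\begin{thm}[{Dell \cite[Theorem 5.10]{De}, extending \cite{FLZ}}]\label{thm:Dell}
The pair $\sigma_{a,B,\omega}$ is a geometric stability condition if and only if $a>\alpha_\infty(B,\omega)$. It depends continuously on $(a,B,\omega)$. Every geometric stability condition has the form $\sigma_{a,B,\omega}\cdot g$.
\end{thm}

In \cite{De} the parameters are $(H,B,\alpha,\beta)=(\omega,B,(a-\frac12B^2)/\omega^2,B\omega/\omega^2)$. The other values of $\beta$ are obtained by adding a multiple of $\Im Z$ to $\Re Z$. The geometric chamber is open in $\Stab(X)$ by openness of stability \cite[Proposition 9.4]{Br08}. Hence $a>\alpha_\infty(B,\omega)$ is an open condition on $(a,B,\omega)$.

We have $Z_{a,B,\omega}(E)=\langle u_1+iu_2,v(E)\rangle$, where
\begin{equation}\label{eq:u}
u_1=\big(1,B,\tfrac12(B^2-U)\big),\quad u_2=(0,\omega,B\omega),\qquad u_1^2=U,\quad u_2^2=V,\quad\langle u_1,u_2\rangle=0 .
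\end{equation}
In the plane spanned by these vectors, $u_2$ spans the line of rank zero, and $u_1$ is the vector of rank one orthogonal to it. So, once $\omega f=1$, the triple $(a,B,\omega)$ is determined by $\sigma_{a,B,\omega}\cdot g$ and depends continuously on it.

\begin{prop}\label{prop:solve}
Let $\Psi$ be a relative Fourier-Mukai transform of slope $x=d/r$, and let $a>\alpha_\infty(B,\omega)$. Put $k=rp-d$ and $V_x=r^2U+k^2V$. Equation \eqref{eq:main} has a solution if and only if every $\Ec_y$ is $\sigma_{a,B,\omega}$-stable. In that case $V_x>0$, and there is a solution with
\begin{equation}\label{eq:solution}
\begin{gathered}
(1,B',*)=-\frac1{V_x}\Psi(kVu_1+rUu_2),\qquad(0,\omega',*)=\Psi(ru_1-ku_2),\\
2a'+\chi(\OO_{X'})=\frac{UV}{V_x},\qquad\omega'^2=V_x,\qquad
g\text{ a lift of }\begin{pmatrix}-kV/V_x&-rU/V_x\\ r&-k\end{pmatrix}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
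The sheaves $\Ec_y$ lie in $\Coh^{B,\omega}(X)$ and have the same central charge $k+ir$. So they are stable if and only if $\Psi\cdot\sigma_{a,B,\omega}$ is geometric. The first claim follows from Theorem \ref{thm:Dell}.

Take a solution, and rescale $\omega'$ so that the matrix $T$ under $g$ has determinant $1$. Since $T$ maps $k+ir$ to $-1$, its second row is $(r,-k)$ and its first row $(t_1,t_2)$ satisfies $kt_1+rt_2=-1$. As $\Psi$ is an isometry, the vectors \eqref{eq:u} for $(a',B',\omega')$ are $u_1'=\Psi(t_1u_1+t_2u_2)$ and $u_2'=\Psi(ru_1-ku_2)$. Hence $\omega'^2=V_x$, and $\langle u_1',u_2'\rangle=0$ reads $rUt_1=kVt_2$. This determines $t_1$ and $t_2$, and gives $(u_1')^2=UV/V_x$.
\end{proof}

\section{Locating the wall for fiber sheaves}\label{sec:walls}

In this section $\pi\colon X\to Y$ is any fibration, unless stated otherwise. Write $I=\omega\ch_1^B$. For $E$ of positive rank put
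\[
\nu(E)=\nu_{\mu_f(E)}(E)=\frac{\ch_2^B(E)}{\rk E}-(\mu_f(E)-p)\,\mu_{B,\omega}(E).
\]
Replacing $B$ by $B+qf$ subtracts $q(\mu_f-p)$ from $\ch_2^B/\rk$ and subtracts $q$ from $\mu_{B,\omega}$. It therefore leaves $\nu$ unchanged. Equivalently, $\nu$ is unchanged when $\ch(E)$ is multiplied by $\exp(qf)$.

\begin{lem}\label{lem:Hodge}
If $E$ is $\mu_\omega$-semistable or $\mu_f$-semistable, then $\nu(E)\le-\frac V2(\mu_f(E)-p)^2$.
\end{lem}

\begin{proof}
Let $D=\ch_1^B(E)/\rk E$ and $m=Df=\mu_f(E)-p$. The class $D-m\omega$ is orthogonal to $f$, so $(D-m\omega)^2\le0$ by the Hodge index theorem. With \eqref{eq:Bog} this gives $\ch_2^B(E)/\rk E\le\frac12D^2\le m\,D\omega-\frac12m^2V$.
\end{proof}

\begin{lem}\label{lem:exchange}
Suppose $E$ is semistable for one of $\mu_\omega$ and $\mu_f$. Let $F_1,\dots,F_l$ be its HN factors for the other. Then
\[
\rk(E)\,\nu(E)\le\sum_j\rk(F_j)\,\nu(F_j).
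\]
Consequently $\nu$ has the same supremum on $\mu_\omega$-semistable sheaves as on $\mu_f$-semistable sheaves.
\end{lem}

\begin{proof}
Put $n_j=\rk F_j$, $s_j=\mu_f(F_j)-\mu_f(E)$ and $t_j=\mu_{B,\omega}(F_j)-\mu_{B,\omega}(E)$. Then $\sum n_js_j=\sum n_jt_j=0$, and additivity of $\ch_2^B$ gives
\[
\rk(E)\nu(E)-\sum_j n_j\nu(F_j)=\sum_j n_js_jt_j .
\]
Suppose $E$ is $\mu_\omega$-semistable. Then the $s_j$ decrease, while the partial sums $S_j=\sum_{i\le j}n_it_i$ satisfy $S_j\le0$ and $S_l=0$. Summation by parts gives $\sum n_js_jt_j=\sum_{j<l}(s_j-s_{j+1})S_j\le0$. In the other case, exchange the roles of $s_j$ and $t_j$.
\end{proof}

\begin{rem}
Transporting a Bogomolov-type inequality from one polarization to another is a known device; compare Langer \cite[Section 3]{La}. The quantity $(\rk E)^2(a-\nu(E))$ equals $\Im\big(Z(E\otimes^L\OO_f)\overline{Z(E)}\big)$ for $Z=Z_{a,B,\omega}$. A quadratic form of this type is used by Liu \cite{Li} on products with a curve.
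\end{rem}

\begin{prop}\label{prop:star}
The function $q\mapsto\alpha_\infty(B+qf,\omega)$ attains its maximum $\alpha^*(B,\omega)$ on $[0,1]$. This maximum is the common supremum in Lemma \ref{lem:exchange}, and is $\le0$. If $Y$ has positive genus, then $\alpha_\infty(B,\omega)=\alpha^*(B,\omega)$.
\end{prop}

\begin{proof}
Let $\beta$ be the common supremum. It is $\le0$ by Lemma \ref{lem:Hodge}, and it is the same for $B$ and $B+qf$. Let $E$ be $\mu_\omega$-semistable with $|\mu_{B,\omega}(E)|<\epsilon<1$, and put $m=\mu_f(E)-p$. Then
\[
\frac{\ch_2^B(E)}{\rk E}\le\nu(E)+\epsilon|m|\le(1-\epsilon)\beta+\epsilon\Big(|m|-\frac V2m^2\Big)\le(1-\epsilon)\beta+\frac\epsilon{2V}.
\]
So $\alpha_\infty(B,\omega)\le\beta$, and likewise $\alpha_\infty(B+qf,\omega)\le\beta$ for every $q$.

Now choose $\mu_\omega$-semistable sheaves $E_i$ with $\nu(E_i)\to\beta$. The slopes $\mu_f(E_i)$ are bounded by Lemma \ref{lem:Hodge}. After twisting by line bundles from $Y$ and passing to a subsequence, we have $\mu_{B,\omega}(E_i)\to q$ for some $q\in[0,1]$. Then $\mu_{B+qf,\omega}(E_i)\to0$ and $\ch_2^{B+qf}(E_i)/\rk E_i\to\beta$. Hence $\alpha_\infty(B+qf,\omega)=\beta$.

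Suppose $Y$ has positive genus. For any $n\geq1$ and $c\in\ZZ$, let $N$ be the direct image of a line bundle of degree $c$ under a connected cyclic \'etale cover $Y'\to Y$ of degree $n$. On $X\times_YY'$, the pullback of $E_i\otimes\pi^*N$ is a direct sum of semistable sheaves of equal slope. So $E_i\otimes\pi^*N$ is $\mu_\omega$-semistable. Its Chern character is $n\,\ch(E_i)\exp(\frac cnf)$. We can thus change $\mu_{B,\omega}(E_i)$ by any rational number without changing $\nu(E_i)$, and arrange $q=0$ above.
\end{proof}

\begin{lem}\label{lem:Sx}
We have $\alpha_x(B,\omega)\le\alpha^*(B,\omega)$ for all $x\in\QQ$, and $\sup_x\alpha_x(B,\omega)=\alpha^*(B,\omega)$.
\end{lem}

\begin{proof}
Let $A\in\Sc_x$. Let $0=A_0\subset\dots\subset A_l=A$ be its HN filtration for $\mu_f$, with factors $F_j$ of slopes $x_1>\dots>x_l$. Then
\[
\rk(A)\nu_x(A)=\sum_j\rk(F_j)\nu(F_j)-R,\qquad R=\sum_j(x-x_j)I(F_j).
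\]
If $A\in\Tc_{B,\omega}$ and $x_1\le x$, then
\[
R=(x-x_1)I(A)+\sum_{j<l}(x_j-x_{j+1})I(A/A_j)\geq0 .
\]
If $A\in\Fc_{B,\omega}$ and $x_l>x$, then
\[
R=(x-x_l)I(A)+\sum_{j<l}(x_{j+1}-x_j)I(A_j)\geq0 .
\]
In both cases $\nu_x(A)\le\alpha^*$, and so $\alpha_x\le\alpha^*$, by Proposition \ref{prop:star}.

If $F$ is $\mu_f$-semistable of slope $x$, then $F(nf)\in\Sc_x$ for $n\gg0$, and $\nu_x(F(nf))=\nu(F)$. This gives the second claim.
\end{proof}

Fix $a$, write $Z=Z_{a,B,\omega}$, and consider the additive function
\[
\ell_x=\Re Z+(x-p)\Im Z .
\]
On objects of positive rank it equals $\rk\cdot(a-\nu_x)$. Suppose that $a>\alpha_\infty(B,\omega)$, and let $\phi_x\in(0,1)$ be the phase of the class $(0,f,x)$. For a nonzero object of $\Coh^{B,\omega}(X)$, the value of $\ell_x$ is positive, zero or negative according as its phase is less than, equal to or greater than $\phi_x$. A sheaf with $\ch=(0,rf,d)$ and $d/r=x$ is $B$-twisted $\omega$-stable exactly when $\ell_x$ is positive on its nonzero proper subsheaves.

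\begin{prop}\label{prop:wall}
Let $\sigma=\sigma_{a,B,\omega}$ with $a>\alpha_\infty(B,\omega)$, and let $x=d/r$.
\begin{enumerate}
\item If $\ell_x>0$ on $\Sc_x$, then every $B$-twisted $\omega$-stable sheaf $\Ec$ with $\ch(\Ec)=(0,rf,d)$ is $\sigma$-stable.
\item If $X$ is an elliptic surface and all stable bundles of slope $x$ on a general fiber are $\sigma$-stable, then $\ell_x>0$ on $\Sc_x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $A\hookrightarrow\Ec$ be a nonzero proper subobject in $\Coh^{B,\omega}(X)$. We must show $\ell_x(A)>0$. The long exact cohomology sequence shows that $A$ is a sheaf in $\Tc_{B,\omega}$, and that the kernel $K$ of the sheaf map $A\to\Ec$ lies in $\Fc_{B,\omega}$. If $\rk A=0$, then $K=0$, and twisted stability gives $\ell_x(A)>0$.

Suppose $\rk A>0$. Take the step of the $\mu_f$-HN filtration of $A/A_{\mathrm{tors}}$ formed by the factors of slope $>x$, and let $A_+\subset A$ be its preimage. Put $K_+=K\cap A_+$. Then
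\[
\ell_x(A)=\ell_x(A/A_+)+\ell_x(K_+)+\ell_x(A_+/K_+).
\]
The sheaf $A/A_+$ is torsion-free, lies in $\Tc_{B,\omega}$, and has $\mu_f$-HN slopes $\le x$. The sheaf $K_+$ lies in $\Fc_{B,\omega}$. Since $\Ec$ is supported on fibers, $K_+$ agrees with $A_+$ on the generic fiber, so its $\mu_f$-HN slopes are $>x$. Thus each of $A/A_+$ and $K_+$ is zero or lies in $\Sc_x$. They are not both zero, because their ranks add up to $\rk A$. Finally, $A_+/K_+$ is a subsheaf of $\Ec$, so $\ell_x(A_+/K_+)\geq0$. Hence $\ell_x(A)>0$.

(2) We use two facts about a nonzero vector bundle $M$ on a smooth curve of genus one. If $\mu(M)>x$, then every stable bundle of slope $x$ has a nonzero map to $M$, by Riemann-Roch. If $\mu(M)\le x$, then $M$ has a nonzero map to some stable bundle of slope $x$. Indeed, $M$ has a stable quotient of slope $\le x$, and Riemann-Roch applies when that slope is $<x$.

Suppose $A\in\Sc_x$ and $\ell_x(A)\le0$. Assume first that $A\in\Tc_{B,\omega}$. Then $A$ has a $\sigma$-stable subobject $A'$ of phase $\geq\phi_x$. This is a sheaf, and the image $M$ of the sheaf map $A'\to A$ is nonzero and torsion-free, with $\mu_f(M)\le x$. On a general fiber $C$ there is then a stable bundle $\Ec$ of slope $x$ and a nonzero map $A'\twoheadrightarrow M|_C\to\Ec$. Both $A'$ and $\Ec$ are $\sigma$-stable and $\phi(A')\geq\phi(\Ec)$, so this map is an isomorphism. That is impossible, since $\rk A'>0$.

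Assume now that $A\in\Fc_{B,\omega}$. Then $\ell_x(A[1])\geq0$, so $A[1]$ has a $\sigma$-stable quotient of phase $\le\phi_x$. It has the form $A'[1]$ with $A'\in\Fc_{B,\omega}$. The image $M$ of $A\to A'$ is nonzero and torsion-free, with $\mu_f(M)>x$. Let $C$ be a general fiber, so that $A'$ is locally free along $C$ and $M|_C\subset A'|_C$. Let $\Ec$ be a stable bundle of slope $x$ on $C$. As $C$ has trivial normal bundle, duality gives
\[
\Hom_X(\Ec,A'[1])=\Hom_C(\Ec,A'|_C)\neq0 .
\]
Comparing phases as before, we get $\Ec\cong A'[1]$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (2) is contained in Proposition \ref{prop:star} and Lemma \ref{lem:Sx}.

For part (1), suppose the $\Ec_y$ are twisted stable and $a>\alpha_x$. Then $\ell_x>0$ on $\Sc_x$, and Propositions \ref{prop:wall}(1) and \ref{prop:solve} give the solution.

Conversely, suppose \eqref{eq:main} has a solution, so that the $\Ec_y$ are $\sigma_{a,B,\omega}$-stable. Subsheaves of a torsion sheaf are subobjects in $\Coh^{B,\omega}(X)$, so the $\Ec_y$ are twisted stable. Since the geometric chamber of $X'$ is open, there is $a_1$ with $\alpha_\infty<a_1<a$ such that $\Psi\cdot\sigma_{a_1,B,\omega}$ is still geometric. Proposition \ref{prop:wall}(2) gives $\nu_x<a_1$ on $\Sc_x$. Hence $\alpha_x\le a_1<a$.
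\end{proof}

\section{The invariant domain of a Weierstra\ss\ surface}\label{sec:W}

From now on $X$ is a Weierstra\ss\ elliptic surface. Every element of $G$ commutes with tensoring by objects pulled back from $D^b(Y)$, and so preserves the property of being supported on a given fiber. Its action on Mukai vectors commutes with multiplication by $\exp(f)=1+f$, hence with multiplication by $f$ and by $\exp(qf)$ for real $q$.

\begin{lem}\label{lem:invariant}
The set $\Omega$ is open and $G$-invariant.
\end{lem}

\begin{proof}
By Proposition \ref{prop:star}, $a>\alpha^*(B,\omega)$ holds if and only if $\sigma_{a,B+qf,\omega}$ is a geometric stability condition for all $q\in[0,1]$, or equivalently for all real $q$. By compactness of $[0,1]$, this condition is open. It is preserved by shifts and by twists by line bundles.

Let $\Psi$ be $\Phi[1]$ or $\whPhi[1]$, and let $a>\alpha^*(B,\omega)$. By Theorem \ref{thm:A}, equation \eqref{eq:main} is solvable for $(a,B+qf,\omega)$ for every $q$. Replacing $B$ by $B+qf$ multiplies $u_1$ and $u_2$ by $\exp(qf)$ and does not change $p,U,V$. By \eqref{eq:solution}, it therefore replaces the solution $(a',B',\omega')$ by $(a',B'+qf,\omega')$. All these triples define geometric stability conditions, so $\sigma_{a',B',\omega'}\in\Omega$.
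\end{proof}

\begin{lem}\label{lem:G}
Let $r\geq1$ and $d$ be coprime. The group $G$ acts on the pair $(\rk,f\ch_1)$ through $\mathrm{SL}_2(\ZZ)$.
\begin{enumerate}
\item There is $\Psi\in G$ that sends $(r,d)$ to $(0,1)$ and preserves the $W$-component of $\ch_1$.
\item Any $\Psi\in G$ sending $(r,d)$ to $(0,1)$ is, up to an even shift, a relative Fourier-Mukai transform of slope $d/r$. Its sheaves $\Ec_y$ are twisted stable for all $B,\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:cohom}, $\Phi$ acts on the pair by $(n,m)\mapsto(m,-n)$ and on $W$-components by $-1$. The twist by $\OO(\Theta)$ acts by $(n,m)\mapsto(n,m+n)$ and by $+1$. These matrices generate $\mathrm{SL}_2(\ZZ)$. The sign on $W$ can be corrected by $\Phi^2[1]$, which fixes the pair.

(2) We have $(n,D,s)\cdot f=(0,nf,Df)$, so $\Psi$ sends $(0,rf,d)$ to $(0,0,1)$. Take $\sigma=\sigma_{1,B,\omega}\in\Omega$. By Lemma \ref{lem:invariant}, $\Psi\cdot\sigma=\sigma_{a',B',\omega'}\cdot g$ is geometric. Hence the objects $\Ec_y$ are $\sigma$-stable of a common phase. After an even shift of $\Psi$ they lie in $\Coh^{B,\omega}(X)$. An object of this heart that is supported on a fiber is a sheaf, because its cohomology in degree $-1$ is torsion-free. So the $\Ec_y$ are sheaves, and they are twisted stable.

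Let $\Ec$ be a stable bundle of rank $r$ and degree $d$ on a smooth fiber. By Lemma \ref{lem:Sx} and Proposition \ref{prop:wall}(1), it is $\sigma$-stable of the same phase as the $\Ec_y$. So $\Psi(\Ec)$ lies in $\Coh^{B',\omega'}(X)$, is supported on a fiber, and has class $(0,0,1)$. It is therefore a skyscraper sheaf.
\end{proof}

The next lemma is the spectral construction; see \cite{Br98,FMW}. We include a proof in the form we need.

\begin{lem}\label{lem:spectral}
Let $\Psi\in G$ be a relative Fourier-Mukai transform of slope $x$.
\begin{enumerate}
\item If $F$ is $\mu_f$-semistable of slope $x$, then $\Psi(F)$ is a torsion sheaf.
\item If $C\subset X$ is an integral curve other than a fiber, then $\Psi^{-1}(\OO_C)$ is a $\mu_f$-semistable sheaf of slope $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\Hom(\OO_y,\Psi(F)[i])=\Ext^i(\Ec_y,F)$ vanishes for $i\neq1,2$, since $F$ is torsion-free. So the derived fibers of $\Psi(F)$ lie in degrees $-1$ and $0$, and $\Psi(F)$ is locally a two-term complex of free modules in those degrees. Choose $y$ such that $\Ec_y$ is a stable bundle on a general fiber and is not a Jordan-H\"older factor of the restriction of $F$. Then all $\Ext^i(\Ec_y,F)$ vanish. Hence the differential of the complex is generically an isomorphism. It is therefore injective, with torsion cokernel.

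(2) Put $F=\Psi^{-1}(\OO_C)$. For every fiber $X_t$, the object $F\otimes^L\OO_{X_t}=\Psi^{-1}(\OO_{C\cap X_t})$ is an iterated extension of sheaves $\Ec_y$. Thus the derived restriction of $F$ to each fiber is a pure semistable sheaf of slope $x$. It follows that $F$ is a sheaf, flat over $Y$. Flatness excludes torsion supported on fibers, and purity on a general fiber excludes any other torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) The classes $D$ with $Df=1$ and $D_W=w$ form a line parallel to $f$, and $(D+tf)^2=D^2+2t$. These classes are $\pi$-ample, because the fibers are integral. So the nef ones form a nonempty closed half-line, given by $D^2\geq h(w)$. The class $\Theta+bf$ is nef exactly when $b\geq e$, and so $h(0)=e$.

Fix $x=d/r$ and any real number $a$, and put $k=rp-d$. Choose $\Psi$ as in Lemma \ref{lem:G}(1), shifted as in Lemma \ref{lem:G}(2). The vector $u=ru_1-ku_2$ has rank $r$ and fiber degree $d$, and $\langle u,v(E)\rangle=r\ell_x(E)$ for all $E$. Hence $\Psi(u)=(0,\omega_x,*)$, where
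\[
\omega_xf=1,\qquad(\omega_x)_W=rB_W-k\omega_W,\qquad\omega_x^2=u^2=r^2U+k^2V .
\]
If $F$ is $\mu_f$-semistable of slope $x$, then $\Psi(F)$ has rank zero, and
\[
r\,\rk(F)\,(a-\nu(F))=\langle\Psi(u),v(\Psi F)\rangle=\omega_x\,\ch_1(\Psi F).
\]
By Lemma \ref{lem:spectral}, the classes $\ch_1(\Psi F)$ are effective and include every integral curve other than a fiber. Therefore $a\geq\nu(F)$ holds for all such $F$ if and only if $\omega_x$ is nef, that is, if and only if
\begin{equation}\label{eq:nef}
r^2(2a+e)+k^2V\geq h(rB_W-k\omega_W).
\end{equation}
By Proposition \ref{prop:star}, $\alpha^*(B,\omega)$ is the least $a$ satisfying \eqref{eq:nef} for all $(r,d)$. This is the stated formula.

(2) By Lemma \ref{lem:invariant}, only maximality remains. Suppose $\sigma_{a,B,\omega}\cdot g$ lies in a $G$-invariant open subset of the geometric chamber. So does $\sigma_{a_1,B,\omega}\cdot g$ for some $a_1<a$. By Lemma \ref{lem:G} and Theorem \ref{thm:A}, we have $a_1>\alpha_x(B,\omega)$ for every $x\in\QQ$. Lemma \ref{lem:Sx} gives $a>a_1\geq\alpha^*(B,\omega)$.
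\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LM}]
The class $\omega=\Theta+bf$ is ample exactly when $V>e$. In Theorem \ref{thm:B}(1), the pairs with $r=1$ contribute $-\frac V2\|p\|^2$ to $\alpha^*$. The pairs with $r\geq2$ contribute at most $-\frac38e\le-\frac e2\|p\|^2$. Hence
\[
\sup_{V>e}\alpha^*(B,\omega)=-\frac e2\|p\|^2 .
\]
By Theorem \ref{thm:A}, this constant works. The same theorem shows that $\alpha_0(B,\omega)=\alpha^*(B,\omega)$ for some $q$, and for all $q$ if $Y$ has positive genus. Finally, $\OO(nf)\in\Sc_0$ for $n\gg0$, and $\nu_0(\OO(nf))=-\frac V2p^2$ for every $q$. So $\alpha_0(B,\omega)\geq-\frac V2p^2$, which settles the case $|p|\le\frac12$.
\end{proof}

\begin{rem}
If $Y$ has positive genus, then $\Omega$ is the whole geometric chamber by Theorem \ref{thm:A}(2), and so $\Omega=\Stab(X)$ by \cite[Theorem C]{DV}. Theorem \ref{thm:B} and \eqref{eq:solution} then describe the entire stability manifold, together with its $G$-action, in terms of the nef cone.
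\end{rem}

\begin{eg}
Suppose $e>0$ and that $B,\omega$ lie in the span of $\Theta$ and $f$. Since $|rp-d|$ can be made arbitrarily small, the supremum in Theorem \ref{thm:B}(1) is positive, and hence attained. So $a>\alpha^*(B,\omega)$ if and only if
\[
Ur^2+V(rp-d)^2>e\qquad\text{for all }(r,d)\in\ZZ^2\setminus\{0\}.
\]
Take $p=\frac12$, $U=\frac34V$ and $e<V\le\frac43e$. The left side is $V(r^2-rd+d^2)$, so this triple defines a point of $\Omega$. It has $a\le0$. By \eqref{eq:solution}, each of its relative transforms has $2a'+e=UV/V_x\le U\le e$, so $a'\le0$ as well. Thus $\Omega$ is not obtained by transforming the region $a>0$.
\end{eg}

\section{Elliptic surfaces over $\PP^1$ and elliptic K3 surfaces}\label{sec:P1}

In this section $Y=\PP^1$, so that $K_X=(e-2)f$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $B=qf$, so that $p=0$. For $n>q$ we have $\OO(nf)\in\Sc_0$ and $\nu_0(\OO(nf))=0$. Hence $\alpha_0(B,\omega)=0$. It remains to prove $\alpha_\infty(B,\omega)<0$. After a twist, we may assume $-1<q<0$.

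If $e=0$, then $X\cong C\times\PP^1$ with $C$ an elliptic curve, and $\Theta$ is a fiber of $X\to C$. Rescale $\omega$ so that $\omega\Theta=1$, and apply Lemma \ref{lem:Hodge} and Proposition \ref{prop:star} to this second fibration. Semistable bundles on $\PP^1$ have integer slope, while $B\Theta=q$. So $\alpha_\infty(B,\omega)\le-\frac12\omega^2\|q\|^2<0$.

Let $e\geq1$, and suppose $\alpha_\infty(B,\omega)=0$. Then there is a sequence of $\mu_\omega$-semistable sheaves $E$, of ranks $n$, along which $\mu_{B,\omega}(E)\to0$ and $\ch_2^B(E)/n\to0$. By Lemma \ref{lem:Hodge} the slopes $\mu_f(E)$ are bounded, so $\nu(E)\to0$. Let the $\mu_f$-HN factors of $E$ have ranks $n_j$ and slopes $x_j$. Lemmas \ref{lem:Hodge} and \ref{lem:exchange} give $\nu(E)\le-\frac V{2n}\sum n_jx_j^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:small}
\frac1n\sum_jn_j|x_j|\to0 .
\end{equation}
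In particular $\mu_f(E)\to0$, and Riemann-Roch gives
\[
\frac{\chi(E)}n=\frac{\ch_2^B(E)}n+\Big(q-\frac{e-2}2\Big)\mu_f(E)+e\ \longrightarrow\ e .
\]

On the other hand, $\omega\ch_1(E)/n\to q\in(-1,0)$. By semistability, we eventually have $H^0(E)=0$ and $\Hom(E,\OO(-f))=0$. The second vanishing says that the bundle $N=\pi_*\mathcal{H}om(E,\OO_X)$ is a sum of line bundles of degree $\le0$. By Serre duality,
\[
\chi(E)\le h^2(E)=h^0(N(e-2))\le(e-1)\rk N .
\]
A semistable bundle on a curve of genus one has at most $\rk+|\deg|$ independent sections. Applied on a general fiber, this gives $\rk N\le\sum n_j(1+|x_j|)$. By \eqref{eq:small}, $\limsup\chi(E)/n\le e-1$, a contradiction.
\end{proof}

Now let $X$ be a K3 surface, so $e=2$. A \emph{root} is an integral Mukai vector $\delta$ with $\delta^2=-2$. We recall the description of the geometric chamber \cite[Lemma 6.2 and Sections 10--11]{Br08}:
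\begin{equation}\label{eq:K3}
a>\alpha_\infty(B,\omega)\iff a>-1\text{ and }Z_{a,B,\omega}(\delta)\notin\RR_{\le0}\text{ for all roots $\delta$ of positive rank.}
\end{equation}
The implication from left to right comes from the existence of $\mu_\omega$-semistable sheaves for every Mukai vector $v$ of positive rank with $v^2\geq-2$ \cite[Chapter 10, Theorem 2.7]{Hu}. This extends to real $\omega$ because walls in the ample cone are locally finite. Isotropic vectors with $\ch_1/\rk\to B$ give $\alpha_\infty\geq-1$.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $R$ be the set of roots in the statement. It suffices to show that $a>\alpha_x$ if and only if $a>-1$ and $a>\nu_x(\delta)$ for all $\delta\in R$. Choose a transform $\Psi\in G$ of slope $x=d/r$, and put $v_0=(0,rf,d)$. This vector is primitive and isotropic. For $\delta$ of nonzero rank we have $\langle\delta,v_0\rangle=r\rk(\delta)(\mu_f(\delta)-x)$. So a root of positive rank lies in $R$ exactly when
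\begin{equation}\label{eq:sign}
\langle\delta,v_0\rangle\,I(\delta)\le0 .
\end{equation}

Suppose $a>\alpha_x$. Then $a>-1$ by \eqref{eq:K3}. Assume that $a_1=\nu_x(\delta)\geq a$ for some $\delta\in R$. By Theorem \ref{thm:A}, equation \eqref{eq:main} for $(a_1,B,\omega)$ has a solution $\sigma_{a',B',\omega'}$, with central charge $Z'$. At $a_1$ we have $\ell_x(\delta)=0$, so $Z(\delta)=\frac1rI(\delta)Z(v_0)$. The root $\delta'=\Psi(\delta)$ therefore satisfies
\[
Z'(\delta')=-I(\delta)/r,\qquad\rk\delta'=-\langle\delta,v_0\rangle .
\]
If $\rk\delta'\neq0$, then by \eqref{eq:sign} one of $\pm\delta'$ violates \eqref{eq:K3}. If $\rk\delta'=0$, then $\ch_1(\delta')$ is a $(-2)$-class orthogonal to the ample class $\omega'$. This is impossible, as one of $\pm\ch_1(\delta')$ is effective.

Conversely, suppose $a>-1$ and $a>\nu_x(\delta)$ for all $\delta\in R$. Every root of positive rank with $I(\delta)=0$ lies in $R$, so $a>\alpha_\infty$ by \eqref{eq:K3}. Assume that $a_1=\alpha_x\geq a$, and consider $\sigma_{a_1,B,\omega}$. By Theorem \ref{thm:A} and continuity, all $\Ec_y$ are semistable for it, and some $\Ec_y$ is not stable. Let $v_1,\dots,v_l$, with $l\geq2$, be the Mukai vectors of its Jordan-H\"older factors. They satisfy $v_j^2\geq-2$, $\ell_x(v_j)=0$ and $0<I(v_j)<I(v_0)$. Since $\sum_j\langle v_j,v_0\rangle=0$, we can fix $j$ with $\langle v_j,v_0\rangle\le0$.

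Because $2a_1+2>0$, the kernel of $Z$ is negative definite by \eqref{eq:u}. The hyperplane $\ell_x=0$ thus has exactly one positive direction, and its vectors with $v^2\geq0$ and $I(v)>0$ lie in one half of the light cone. If $v_j^2\geq0$, then $\langle v_j,v_0\rangle\le0$ forces $v_j=tv_0$ with $0<t<1$, contradicting primitivity. So $v_j$ is a root.

If $\rk v_j=0$, then $\ch_1(v_j)$ is a $(-2)$-class of positive degree, hence effective. It is not a sum of fibers, so $\langle v_j,v_0\rangle=r\,f\ch_1(v_j)>0$, contrary to the choice of $j$. Hence one of $\pm v_j$ is a root $\delta$ of positive rank. It satisfies \eqref{eq:sign} and $\nu_x(\delta)=a_1\geq a$, a contradiction.
\end{proof}

We end by showing that the threshold for the single transform $\Phi$ determines the whole geometric chamber.

\begin{prop}\label{prop:limit}
On any Weierstra\ss\ surface, $\lim_{n\to+\infty}\alpha_0(B-n\Theta,\omega)=\alpha_\infty(B,\omega)$, where $n$ runs over the integers.
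\end{prop}

\begin{proof}
Twisting by $\OO(n\Theta)$ shows that $\alpha_0(B-n\Theta,\omega)=\alpha_n(B,\omega)\geq\alpha_\infty(B,\omega)$. Fix $a>\alpha_\infty(B,\omega)$. There is $c>0$ such that every $\mu_\omega$-semistable sheaf $F$ with $0<\mu_{B,\omega}(F)\le1$ satisfies
\[
\ch_2^B(F)<a\rk F+c\,I(F).
\]
For small slopes this follows from the definition of $\alpha_\infty$. For the others it follows from $\ch_2^B(F)/\rk F\le1/(2V)$, a consequence of Lemma \ref{lem:Hodge}. So $\ell_n(F)>0$ for all such $F$ once $n\geq p+c$.

For such $n$, let $\Ec$ be twisted stable with $\ch(\Ec)=(0,f,n)$, and let $A$ be a subobject of positive rank in $\Coh^{B,\omega}(X)$. Then $I(A)\le I(\Ec)=1$, so the $\mu_{B,\omega}$-HN factors of $A/A_{\mathrm{tors}}$ have slopes in $(0,1]$. Moreover $A_{\mathrm{tors}}$ is a subsheaf of $\Ec$. Hence $\ell_n(A)>0$. Subobjects of rank zero are subsheaves, so $\Ec$ is $\sigma_{a,B,\omega}$-stable. Proposition \ref{prop:solve} and Theorem \ref{thm:A}, applied to a transform of slope $n$ in $G$, give $a>\alpha_n(B,\omega)$.
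\end{proof}

\appendix

\section{Computations}

Let $X$ be a Weierstra\ss\ surface, and put $H=\Theta+\frac e2f$, so that $H^2=0$ and $Hf=1$. Rewritten for Mukai vectors, the formula for $\ch(\Phi E)$ in \cite[6.2.6]{BBH} (see also \cite[Section 2]{LM}) becomes
\begin{equation}\label{eq:cohom}
\Phi(n,\ mH+cf+w,\ s)=\Big(m,\ -nH+\big(s-\tfrac e2m\big)f-w,\ \tfrac e2n-c\Big),\qquad w\in W .
\end{equation}
Write
\[
B=pH+\kappa f+\zeta,\qquad\omega=H+\tfrac12(V-\eta^2)f+\eta,\qquad\zeta,\eta\in W,
\]
and use primed letters for $a',B',\omega'$. For $\Psi=\Phi[1]$ we have $(r,d)=(1,0)$, and \eqref{eq:solution} reads
\[
V'=U+p^2V,\qquad(0,\omega',*)=-\Phi(u_1-pu_2),\qquad(1,B',*)=\frac1{V'}\Phi(pVu_1+Uu_2).
\]
In the coordinates of \eqref{eq:cohom}, the vector $u_1-pu_2$ has $(n,m,w)=(1,0,\zeta-p\eta)$. The vector $pVu_1+Uu_2$ has $(n,m,w)=(pV,V',pV\zeta+U\eta)$ and
\[
s=\tfrac12pV(B^2-U)+U\,B\omega=V'\kappa+\tfrac12\big(pV\zeta^2+2U\zeta\eta-pU\eta^2\big).
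\]
Therefore, for every $a>\alpha_0(B,\omega)$, we have $\Phi\cdot\sigma_{a,B,\omega}=\sigma_{a',B',\omega'}\cdot g$ with
\begin{gather*}
V'=U+p^2V,\qquad U'=\frac{UV}{V'},\qquad p'=-\frac{pV}{V'},\qquad\eta'=\zeta-p\eta,\\
\zeta'=-\frac{pV\zeta+U\eta}{V'},\qquad\kappa'=\kappa-\frac e2+\frac{pV\zeta^2+2U\zeta\eta-pU\eta^2}{2V'},
\end{gather*}
and $g$ a lift of $\begin{pmatrix}-p'&1+pp'\\-1&p\end{pmatrix}$. For $\zeta=\eta=0$ these are the formulas of \cite[Section 5]{LM}.

\end{document}
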